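\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tD}{\widetilde D}
\newcommand{\bD}{\mathbf D}
\newcommand{\ee}{\varepsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{On the almost sure continuity of the Liouville quantum gravity metric in $\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix one sample of the planar Gaussian free field. We show that, almost surely, the Liouville quantum gravity metrics built from this sample exist for all $\gamma\in[0,2)$ at once and vary continuously with $\gamma$, uniformly on compact subsets of the plane. On compact subintervals of $(0,2)$ we obtain a logarithmic modulus of continuity in $\gamma$, and bi-H\"older bounds that hold for all $\gamma$ simultaneously.
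\end{abstract}
\maketitle

\section{Introduction and Main Result}

Liouville quantum gravity (LQG) with parameter $\gamma\in(0,2)$ is the random geometry of the formal metric tensor $e^{\gamma h}(dx^2+dy^2)$, where $h$ is a Gaussian free field. It describes scaling limits of random planar maps, with $\gamma$ determined by the model. Its distance function $D_h^\gamma$ was constructed by Ding, Dub\'edat, Dunlap and Falconet \cite{DDDF} and by Gwynne and Miller \cite{GM}, see also \cite{DFGPS}. For each $\gamma$ it is almost surely a geodesic metric, determined by $h$, which induces the Euclidean topology. Its Hausdorff dimension $d_\gamma$ is strictly increasing in $\gamma$ \cite{DG,GP}, so the metrics for two different parameters are not even locally bi-Lipschitz equivalent. The construction is carried out for one value of $\gamma$ at a time, and it discards a null set for each value.

Since all these metrics are functions of the same field, one may ask whether a single sample of $h$ carries all of them, and whether they then depend continuously on $\gamma$. For the LQG area measure the dependence is analytic, see \cite{JSW}. This is proved by computing moments, which are not available for an infimum over paths. Kavvadias \cite{K25} proved that the \emph{law} of $D_h^\gamma$ is continuous in $\gamma\in(0,2)$ and that $D^\gamma_h$ tends to the Euclidean metric as $\gamma\to0$. He recently extended the continuity of the law to $\gamma=2$ \cite{K26}. These results concern parameters chosen in advance. They leave open the possibility that the metric jumps, or fails to exist, at parameters that depend on $h$. Continuity in probability would not exclude this either, as the Poisson process shows.

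We prove that there are no such parameters. Let $D_h^0$ be the Euclidean metric. The multiplicative constant in $D_h^\gamma$ is fixed in \eqref{norm} below.

\begin{thm}\label{main}
For almost every sample $h$ of the whole-plane Gaussian free field, the metrics $D_h^\gamma$, $\gamma\in[0,2)$, exist simultaneously as geodesic metrics inducing the Euclidean topology, and $\gamma\mapsto D_h^\gamma$ is continuous for uniform convergence on compact subsets of $\C\times\C$.
\end{thm}

The precise statement is Theorem~\ref{precise}, and Theorem~\ref{quant} gives a modulus of continuity.

The method comes from the work of Johansson Viklund, Rohde and Wong \cite{JRW} on the continuity of SLE$_\kappa$ in $\kappa$ (see \cite{FTY} for a later improvement). They treat the parameter as one more coordinate in a Whitney decomposition, with a mesh tied to the spatial scale. A stability estimate shows that the parameter has little effect within a box, the Borel--Cantelli lemma controls all corners, and the errors are summed along columns of boxes. For the last step we need a \emph{rate} at which $D_h^{\gamma'}$ approaches $D_h^\gamma$, and most of the paper is spent on this.

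To get a rate we give an effective version of the uniqueness proof for the LQG metric, for two metrics with slightly different parameters. Several ideas in it are borrowed. The comparison of optimal bi-Lipschitz constants, and the use of a bump function to force a geodesic through a shortcut, are from \cite{GM}. Counting modified fields is from Ding and Gwynne \cite{DG2}, and has an ancestor in \cite{BK}. Comparing two metrics by means of good annuli is from \cite{GML}, and repeating the comparison to sharpen the constant is as in Devlin \cite{Dev}. Our bump functions have explicit cost and we modify only one disc at a time, which keeps the argument short and quantitative. From \cite{K25} we use tightness of the metrics for $\gamma$ in a compact interval, and the limit at $\gamma=0$.

Two questions remain. We do not treat $\gamma=2$, where the H\"older estimates of Section~\ref{s-reg} fail. Is the family almost surely continuous there? Also, our modulus is a power of $1/\log(1/|\gamma-\gamma'|)$. Is the dependence on $\gamma$ in fact H\"older continuous?

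\subsection{Overview of the paper}
Section~\ref{s-det} contains the deterministic estimates for a pair of length metrics. In Section~\ref{s-prob} we describe the set-up and the strategy, and then compare the LQG metrics for two fixed nearby parameters. Section~\ref{s-proof} carries out the Whitney-type argument and proves the main results.

\section{Deterministic Length Metrics}\label{s-det}

In this section a \emph{metric} is a geodesic metric on $\C$ that induces the Euclidean topology and whose bounded sets are bounded in $\C$. Discs $B(z,r)$, diameters and $\dist$ are Euclidean unless a metric is named. We write $\len(P;D)$ for the $D$-length of a path $P$. If $f$ is continuous, $e^{f}\cdot D$ is the length metric in which $P$ has length $\int_Pe^f\,dD$.

Fix exponents $\chi\in(0,1)$ and $\beta>1$, and let
\[
A=\{1/2<|x|<5\},\qquad A'=\{3/4\le|x|\le9/2\}.
\]
A metric is \emph{$\Lambda$-regular} if the following hold.
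\begin{itemize}
\item[(R1)] Any $x,y\in A'$ are joined in $A$ by a path of length at most $\Lambda|x-y|^\chi$. Any two points of a closed square of side $\ell$ in $A$ are joined within the square by a path of length at most $\Lambda\ell^\chi$.
\item[(R2)] Every path in $A$ of diameter $\ell$ has length at least $\ell^\beta/\Lambda$.
\end{itemize}
By (R2), any path that starts in $A'$ and has diameter at least $\ell$ has length at least $\min(\ell,1/5)^\beta/\Lambda$.

A path is \emph{taut} if its diameter equals the distance between its endpoints. Every path has a taut subpath of the same diameter. For $\rho\in(0,1/10)$, a \emph{$\rho$-segment} of $D$ is a taut $D$-geodesic of diameter $\rho$ with endpoints in $\{2\le|x|\le3\}$. A pair $(D,\tD)$ is \emph{$(\Lambda,\rho,b)$-good} if both metrics are $\Lambda$-regular and $\tD(u,v)\le bD(u,v)$ for the endpoints $u,v$ of every $\rho$-segment of $D$. To \emph{rescale by $(z,r,w)$} is to replace each metric $D$ by $D(z+r\,\cdot,z+r\,\cdot)/w$.

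\begin{lem}\label{jordan}
Suppose that finitely many Jordan domains cover a connected set $X$, and that no proper subfamily does. Then the union of their boundaries is connected. It meets every connected set that intersects $X$ and is not contained in one of the domains.
\end{lem}

\begin{proof}
No domain contains another, so two domains that intersect have intersecting boundaries. Every domain meets $X$, so the intersection graph is connected. The last assertion is clear.
\end{proof}

The next lemma turns a local comparison into a global one. Given $V\subset\C$, call $(B,\ee)$ \emph{admissible} if $\tD(u,v)\le BD(u,v)+\ee$ for the endpoints of every $D$-geodesic contained in $V$.

\begin{lem}\label{chain}
Let $s,\ee_*,w_*,b_0>0$, and suppose that for every $x\in V$:
\begin{itemize}
\item[(a)] $\tD(x,y)\le\ee_*$ whenever $|x-y|\le10s$;
\item[(b)] there are $z$, $r\le s$ and $w\ge w_*$ such that $x\in B(z,r)$ and the pair $(D,\tD)$ rescaled by $(z,r,w)$ is $(\Lambda,\rho,b_0)$-good.
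\end{itemize}
There are $C$ and $c\in(0,1)$, depending only on $\Lambda,\rho,\chi,\beta$, such that $(C,5\ee_*)$ is admissible. Moreover, if $(B,\ee)$ is admissible and $B\ge b_0$, then so is
\[
\bigl(B-c(B-b_0)+C\ee/w_*,\ \ee+2\ee_*\bigr).
\]
\end{lem}

\begin{proof}
Let $P:[0,T]\to V$ be a $D$-geodesic from $u$ to $v$, parameterized by length. By (a) we may assume $|u-v|>10s$. Let $t_0$ be the last time at which $|P(t)-u|=10s$. Given $t_j$, take $(z_j,r_j,w_j)$ from (b) for the point $P(t_j)$, and let $t_{j+1}$ be the first later time at which $P$ hits $S_j=\partial B(z_j,4r_j)$. Stop at the index $n$ for which there is no such time. Since $u$ lies outside $S_j$, the geodesic also hits $S_j$ before $t_j$. So (R1) and (R2) give
\begin{equation}\label{steps}
cw_j\le t_{j+1}-t_j\le Cw_j,\qquad j<n.
\end{equation}
Put $L=t_n-t_0\le D(u,v)$. Then $n\le CL/w_*$.

The discs $B(z_j,4r_j)$, $j\le n$, cover $P[t_0,T]$. Apply Lemma~\ref{jordan} to a minimal subcover. The $\tD$-diameter of $S_j$ is at most $Cw_j$ for $j<n$, and at most $2\ee_*$ for $j=n$. With (a) and \eqref{steps} we get $\tD(u,v)\le CL+5\ee_*$.

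For $j<n$, follow $P$ from its first visit to $\partial B(z_j,5r_j/2)$ after $t_j$ until the piece traced has diameter $\rho r_j$, and take a taut subpath of that diameter. After rescaling this is a $\rho$-segment. By (R2) and \eqref{steps} these $n$ disjoint segments have total length $L_1\ge cL$. Use goodness on them, admissibility on the remaining pieces of $P[t_0,t_n]$, and (a) on the two end pieces. This gives
\[
\tD(u,v)\le b_0L_1+B(L-L_1)+(n+1)\ee+2\ee_*,
\]
and the second assertion follows.
\end{proof}

We now show that a geodesic can be diverted through a prescribed shortcut. What matters is that the cost is explicit in the required precision $\delta$.

\begin{lem}\label{force}
Given $\Lambda\ge1$ and $\rho_1>0$, there is $C_1$ such that the following holds for all small $\delta$, and all $\xi,\tilde\xi\in[\delta/5,1]$ with $|\xi-\tilde\xi|\le\delta^4$. There is a family $\mathcal F$ of at most $\exp(\delta^{-C_1})$ smooth functions $f\le0$, supported in $B(0,9/2)$ and with $\int|\nabla f|^2\le\delta^{-C_1}$, that has the following property. Suppose that
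\begin{itemize}
\item[(a)] $D$ and $\tD$ are $\Lambda$-regular, and $b\in[1/\Lambda,\Lambda]$;
\item[(b)] there is a taut path $\sigma\subset B(2,1/4)$ with endpoints $u_1,u_2$ such that $|u_1-u_2|\ge\rho_1$ and $\len(\sigma;\tD)\le(1-\delta/4)\,bD(u_1,u_2)$;
\item[(c)] $o_1,o_2\notin\overline B(0,5)$ are joined by a $D$-geodesic that meets $B(0,1)$.
\end{itemize}
Then for some $f\in\mathcal F$, writing $D'=e^{\xi f}\cdot D$ and $\tD'=e^{\tilde\xi f}\cdot\tD$, every $D'$-geodesic from $o_1$ to $o_2$ has a segment in $B(0,5)$ whose endpoints satisfy
\[
bD'(a_1,a_2)-\tD'(a_1,a_2)\ge\delta^{C_1}.
\]
\end{lem}

\begin{proof}
Constants, and the meaning of ``small'', depend only on $\Lambda,\rho_1,\chi,\beta$. Put
\[
\eta=\delta^{2/\chi},\qquad k=\eta^{\beta+3},\qquad\eta_1=k^{2/\chi},\qquad K=\xi^{-1}\log(1/k).
\]
Then $K\le\delta^{-2}$, $e^{-\xi K}=k$, and $e^{-\tilde\xi K}=k(1+O(\delta^2))$.

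\emph{The function $f$.} Let $S=\partial B(0,4)$, let $x_i\in S$ be a point $D$-closest to $o_i$, and put $m=D(o_1,S)+D(o_2,S)$. By (c) and (R2),
\begin{equation}\label{deep}
D(o_1,o_2)\ge m+c_1
\end{equation}
for a constant $c_1>0$. Hence $D(x_1,x_2)\ge c_1$, and $|x_1-x_2|\ge c$ by (R1).

Choose arcs $T_i\subset\{1\le|x|\le4\}$ from $x_i$ to $u_i$, $i=1,2$, as follows. In $\{|x|\ge3\}$ the arc $T_i$ is the radial segment at $x_i$. In $\overline B(2,1/2)$ it is the part of the line through $u_1,u_2$ that starts at $u_i$ and points away from the other endpoint. In the remaining region, a disc with two holes, we connect these pieces by disjoint arcs. The four points to be connected range over a compact set of configurations of distinct points, so we can arrange that $\dist(T_1,T_2)\ge c$. Since $\sigma$ is taut,
\begin{equation}\label{ray}
\dist(x,\sigma)\ge|x-u_i|\quad\text{for }x\in T_i\cap\overline B(2,1/2).
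\end{equation}

Let $X_0,X_1,X_2$ be the unions of the closed squares of the grid $\eta\Z^2$ that meet $\sigma,T_1,T_2$, respectively. Let $N_i$ be the closed $\eta_1$-neighborhood of $X_i$, and let $N=N_0\cup N_1\cup N_2$. Each $N_i$ lies within $3\eta$ of the corresponding path. For a union $X$ of squares, fix a smooth $\psi_X$ with values in $[0,1]$ that is $1$ on $X$, vanishes off the $\eta_1$-neighborhood of $X$, and has $|\nabla\psi_X|\le C/\eta_1$. Set
\[
f=-K(\psi_{X_0\cup X_1\cup X_2}+\psi_{X_1\cup X_2}).
\]
There are at most $\exp(C\eta^{-2})$ functions of this form, and $\int|\nabla f|^2\le CK^2\eta_1^{-2}$. They make up $\mathcal F$. We have $f=-2K$ on $X_1\cup X_2$, $f\le-K$ on $X_0$, $f\ge-K$ off $N_1\cup N_2$, and $f=0$ off $N$.

Each $X_i$ is a connected union of at most $C\eta^{-2}$ squares, and $\eta_1^\chi=k^2$. So (R1) shows that, for both $D'$ and $\tD'$,
\begin{equation}\label{cheap}
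N_1,N_2\text{ have diameter}\le Ck^2\eta^{-2},\qquad N\text{ has diameter}\le Ck\eta^{-2}.
\end{equation}
Let $P'$ be a $D'$-geodesic from $o_1$ to $o_2$. Going through $x_1$ and $x_2$ shows that
\begin{equation}\label{upper}
\len(P';D')\le m+Ck\eta^{-2}.
\end{equation}

\emph{The geodesic meets both $N_1$ and $N_2$.} By \eqref{deep} and \eqref{upper}, $P'$ meets $N$. Let $y_1,y_2$ be its first and last points in $N$. Then
\begin{equation}\label{ends}
D(o_1,y_1)+D(y_2,o_2)\le m+Ck\eta^{-2}.
\end{equation}
If $|y_i|\ge4$, then $|y_i|\le4+3\eta$ and $D(o_i,y_i)\ge D(o_i,S)-C\eta^\chi$. If $|y_i|<4$, then
\[
D(o_i,y_i)\ge D(o_i,S)+\min(4-|y_i|,1/5)^\beta/\Lambda.
\]
So both $y_i$ lie within $C\eta^{\chi/\beta}$ of $S$, and in particular not in $N_0$. If they both lay in the same $N_j$, they would both be within $C\eta^{\chi/\beta}$ of $x_j$. Then (R1) and \eqref{ends} would give $D(o_1,o_2)\le m+C\eta^{\chi^2/\beta}$, contradicting \eqref{deep}.

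\emph{The segment.} It follows that $P'$ has a segment $\tau$ with endpoints $a_1\in N_1$ and $a_2\in N_2$ that is otherwise disjoint from $N_1\cup N_2$. By \eqref{cheap} its $D'$-length is at most $C\eta^{\beta+1}$. Off $N$ the $D'$-length and $D$-length agree, so by (R2) every excursion of $\tau$ away from $N$ has diameter less than $\eta$. Hence $\tau\subset B(0,5)$, $\tau$ meets $N_0$, and both $a_1$ and $a_2$ are within $\eta$ of $N_0$. Now $a_i$ is within $3\eta$ of a point of $T_i$, which is within $7\eta$ of $\sigma$. By \eqref{ray}, $|a_i-u_i|\le10\eta$.

Since $f\ge-K$ on $\tau$ and $\eta^\chi=\delta^2$,
\[
D'(a_1,a_2)=\len(\tau;D')\ge kD(a_1,a_2)\ge k\bigl(D(u_1,u_2)-C\delta^2\bigr).
\]
On the other hand, going from $a_1$ to $u_1$, along $\sigma$, and on to $a_2$,
\[
\tD'(a_1,a_2)\le Ck^2\eta^{-2}+k(1+C\delta^2)(1-\delta/4)\,bD(u_1,u_2).
\]
As $c\le D(u_1,u_2)\le C$ and $k\eta^{-2}\le\delta^2$, we conclude that $bD'(a_1,a_2)-\tD'(a_1,a_2)\ge ck\delta$.
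\end{proof}

\section{Liouville Quantum Gravity and Probabilistic Estimates}\label{s-prob}

Let $h$ be the whole-plane Gaussian free field, $h_r(z)$ its average over $\partial B(z,r)$, and $h_1(0)=0$. The covariance is $\log(|x|_+|y|_+/|x-y|)$, where $|x|_+=\max(|x|,1)$. The field $h^{z,r}=h(z+r\,\cdot)-h_r(z)$ has the law of $h$. From the covariance, $\Var h_r(0)=|\log r|$ and
\begin{equation}\label{var}
\begin{aligned}
\Var h_r(z)&\le\log(1/r)+2\log(1+|z|)\qquad(r\le1),\\
\Var(h_r(z)-h_{r'}(z'))&\le\log(\ell^2/rr'),
\end{aligned}
\end{equation}
where $\ell$ is the diameter of the union of the two circles.

For $\gamma\in[0,2)$ put $\xi=\gamma/d_\gamma$ and $\zeta=(2+\gamma^2/2)/d_\gamma$, with $d_0=2$. (Thus $\zeta=\xi Q$ in the usual notation.) The metric $D_h=D_h^\gamma$ is a measurable function of the field, unique up to a deterministic factor, with the following properties \cite{GM,DFGPS}.
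\begin{itemize}
\item Almost surely $D_h$ is a metric in the sense of Section~\ref{s-det}.
\item For open $U$, the lengths of paths in $U$ are almost surely determined by $h|_U$.
\item Almost surely $D_{h+f}=e^{\xi f}\cdot D_h$ for all continuous $f$.
\item For fixed $z$ and $r$, almost surely
\begin{equation}\label{scale}
D_h(z+ru,z+rv)=w(z,r)D_{h^{z,r}}(u,v),\qquad w(z,r)=r^\zeta e^{\xi h_r(z)}.
\end{equation}
\end{itemize}
For $\gamma=0$ these hold trivially. We use two further results.

\begin{thm}[\cite{K25}]\label{law}
The deterministic factors can be chosen so that the law of $D_h^\gamma$, for the local uniform topology on $\C\times\C$, is continuous in $\gamma\in[0,2)$.
\end{thm}

For definiteness we normalize by
\begin{equation}\label{norm}
\E\,\varphi(D_h^\gamma(0,1))=1/2,\qquad\varphi(x)=x/(1+x).
\end{equation}
This differs from the choice in Theorem~\ref{law} by a continuous factor, so the theorem still holds.

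Call an event $E$ \emph{annular} if it is almost surely determined by $h|_A$, and write $E(z,r)$ for the event that $E$ holds for $h^{z,r}$. Let $\mathcal S=\{16^j:j\in\Z\}$. The following is a special case of \cite[Lemma~3.1]{GML}, which builds on \cite{MQ}.

\begin{lem}[\cite{GML}]\label{annuli}
For each $p\in(0,1)$ there are $a=a(p)>0$ and $C=C(p)$, with $a(p)\to\infty$ as $p\to1$, such that for every annular $E$ with $\P(E)\ge p$, every $z$ and all $0<s_1<s_2$,
\[
\P\bigl(E(z,r)\text{ fails for all }r\in\mathcal S\cap[s_1,s_2]\bigr)\le C(s_1/s_2)^a.
\]
\end{lem}

Given $R\ge1$, the \emph{pairs} of the \emph{window} $[s_1,s_2]\subset(0,1]$ are the $(z,r)$ with $z\in(s_1/2)\Z^2\cap B(0,R+1)$ and $r\in\mathcal S\cap[s_1,s_2]$. We say that $E$ \emph{covers} $B(0,R)$ in this window if every point of $B(0,R)$ lies in $B(z,r)$ for a pair such that $E(z,r)$ holds. By a union bound,
\begin{equation}\label{cover}
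\P(E\text{ does not cover})\le C(R/s_1)^2(s_1/s_2)^{a}.
\end{equation}

\subsection{Set-up and strategy}
Fix $J=[0,\gamma_*]$ with $\gamma_*<2$. Constants may depend on $J$, and those in front of probabilities may also depend on a radius $R$ when one is given. They never depend on $\gamma\in J$.

By \cite[Theorem~1.2 and Proposition~1.7]{DG}, both $d_\gamma$ and $\gamma/d_\gamma$ are increasing, and $2\le d_\gamma\le\min(2+C\gamma,5)$. Hence $\gamma/5\le\xi\le1$ and $\zeta\le2$. Since $\zeta-2\xi=(2-\gamma)^2/(2d_\gamma)$, there are $Q_1\in(2,3)$ and $\chi_0\in(0,1)$ with
\begin{equation}\label{gap}
\zeta-Q_1\xi\ge\chi_0\quad\text{on }J.
\end{equation}

Let $\gamma,\tilde\gamma\in J$ with $|\gamma-\tilde\gamma|\le\lambda$. We write $D=D_h^\gamma$ and $\tD=D_h^{\tilde\gamma}$, and put a tilde on everything that belongs to $\tilde\gamma$. If $\gamma<\tilde\gamma$, the facts just quoted give $0\le\tilde\xi-\xi\le\lambda$ and
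\[
0\le d_{\tilde\gamma}-d_\gamma\le C\min(\lambda/\gamma,\gamma+\lambda)\le C\lambda^{1/2}.
\]
Therefore
\begin{equation}\label{stable}
\Bigl|\log\frac{\tilde w(z,r)}{w(z,r)}\Bigr|\le C\lambda^{1/2}\bigl(|\log r|+|h_r(z)|\bigr).
\end{equation}

This is our stability estimate. It says that a change of size $\lambda$ in the parameter hardly affects the scaling of distances above a scale $\ee_\lambda=\exp(-\lambda^{-\kappa})$, for a small $\kappa$. Accordingly, we cut the $(\gamma,\text{scale})$-plane into Whitney-type boxes
\[
[j\lambda_n,(j+1)\lambda_n]\times[\ee_{\lambda_{n+1}},\ee_{\lambda_n}],\qquad\lambda_n=2^{-2^n}.
\]
We will show that the metrics at neighboring corners have ratio $1+O(2^{-cn})$ above the scale $\ee_{\lambda_n}$, outside an event whose probability can be summed over all boxes.

There are two steps. We define constants $b$ and $\tilde b$ such that $\tD\le bD$ and $D\le\tilde b\tD$ hold locally with a fixed probability. Proposition~\ref{global} shows that nearly the same bounds then hold globally with overwhelming probability. Proposition~\ref{product} shows that $b\tilde b$ is close to $1$. If it were not, there would be many local shortcuts, almost every geodesic would use one, and $b$ could be lowered.

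\subsection{Uniform regularity}\label{s-reg}
For fixed $\gamma$, estimates of the following kind are in \cite{DFGPS}. We need uniform constants, so we give a proof. From now on $\beta=10$.

\begin{lem}\label{holder}
There are $\chi,\theta,\alpha\in(0,1)$ such that for $\gamma\in J$, $R\ge1$ and $s\in(0,1)$, the following hold with probability at least $1-Cs^\alpha$.
\begin{itemize}
\item[(i)] Any two points of a closed square of side $\ell\le s$ that meets $B(0,s^{-\theta})$ are joined within the square by a path of $D$-length at most $\ell^\chi$.
\item[(ii)] Every path of diameter $\ell\le s$ that meets $B(0,s^{-\theta})$ has $D$-length at least $\ell^\beta$.
\item[(iii)] Every $D$-geodesic with endpoints in $B(0,R)$ stays in $B(0,s^{-\theta})$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $s$ is small. By Theorem~\ref{law} the laws of $D$, $\gamma\in J$, form a compact set. So, with probability as close to $1$ as we like and uniformly in $\gamma$, on $\overline B(0,5)$ the metric $D$ has a fixed modulus of continuity and is bounded below on pairs at distance at least $1/2$. Join closely spaced points of $\partial B(0,3)$ by geodesics. This shows that the following annular event $E_0$ has probability uniformly close to $1$ when $C_0$ is large: every path crossing $\{1\le|x|\le2\}$ has length at least $1/C_0$, and some Jordan curve in $\{2<|x|<4\}$ of length at most $C_0$ surrounds $0$.

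Fix $\theta>0$ with $8\theta\le\chi_0$ and $Q_1^2/(2+8\theta)>2+7\theta$. For dyadic $\ell$ consider the window $[\ell^{1+2\theta},\ell^{1+\theta}]$ and the disc $B(0,2\ell^{-\theta})$. There are at most $C\ell^{-2-6\theta}\log(1/\ell)$ pairs, and for each of them $\Var h_r(z)\le(1+4\theta)\log(1/\ell)+C$. Take $C_0$ large. By \eqref{cover} and the Gaussian tail bound, outside an event of probability $C\ell^\theta$ the event $E_0$ covers and $|h_r(z)|\le Q_1\log(1/\ell)$ for all pairs. Then $\ell^9\le w(z,r)\le\ell^{\chi_0}$ by \eqref{gap}. Assume this for all dyadic $\ell\le s$. Assertion (ii) follows, because the path crosses one of the annuli of the window belonging to a dyadic number comparable to its diameter.

For (i), let $|x|\le s^{-\theta}+1$. Cover $\overline B(x,\ell)$ minimally by the interiors of at most $C\ell^{-4\theta}$ of the Jordan curves, and let $\Gamma(x,\ell)$ be the union of these curves. Each curve has diameter less than $\ell/100$. By Lemma~\ref{jordan}, $\Gamma(x,\ell)$ is connected and meets $\Gamma(y,\ell/2)$ whenever $|x-y|\le\ell$. Its total length is at most $C\ell^{\chi_0/2}$. Using $\Gamma(x,2^{-j}\ell)$ for $j\ge0$ and $\Gamma(y,2^{-j}\ell)$ for $j\ge1$, we join $x$ to $y$ inside $B(x,2\ell)$ by a path of length at most $C\ell^{\chi_0/2}$. To join the center $x_0$ of a square to a point $x$ of the square, apply this to consecutive points of the sequence $x+(19/20)^j(x_0-x)$. The resulting path stays in the square. This proves (i) with $\chi=\chi_0/3$.

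For (iii), let $L=2/\chi_0$ and $s_1=s^{\theta/(3L)}$. By (i) at scale $s_1$, the $D$-diameter of $B(0,R)$ is at most $C/s_1$ with probability $1-Cs_1^\theta$. With probability $1-Cs_1$ there is $r\in\mathcal S\cap[s_1^{-L},s_1^{-2L}]$ such that $E_0(0,r)$ holds and $h_r(0)\ge-\log r$. Crossing $\{r\le|x|\le2r\}$ then costs at least $r^{\chi_0}/C_0\ge s_1^{-2}/C_0$, so the geodesics stay in $B(0,2r)\subset B(0,s^{-\theta})$.
\end{proof}

Let $\mathcal R(\Lambda)$ be the event that $D$ and $\tD$ are both $\Lambda$-regular. It is annular. By Lemma~\ref{holder}, its probability tends to $1$ as $\Lambda\to\infty$, uniformly in $\gamma,\tilde\gamma\in J$.

\subsection{From local to global comparison}
Fix $p<1$ with $a(p)\ge7$ in Lemma~\ref{annuli}. Then fix $\Lambda$ with $\P(\mathcal R(\Lambda))\ge(1+p)/2$, and $\rho\in(0,1/10)$ with $\Lambda\rho^\chi<5^{-\beta}/\Lambda$. On $\mathcal R(\Lambda)$, the geodesics of either metric between points of $\{2\le|x|\le3\}$ at distance $\rho$ stay in $A$. So the events
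\[
U(x)=\{(D,\tD)\text{ is }(\Lambda,\rho,x)\text{-good}\},\qquad\widetilde U(x)=\{(\tD,D)\text{ is }(\Lambda,\rho,x)\text{-good}\}
\]
are annular. Define
\[
b=\inf\{x:\P(U(x))\ge p\},\qquad\tilde b=\inf\{x:\P(\widetilde U(x))\ge p\}.
\]
Both infima are attained. By (R1) and (R2), they lie in $[1/\Lambda',\Lambda']$, where $\Lambda'=\Lambda^2\rho^{\chi-\beta}$.

\begin{prop}\label{global}
There is $\kappa>0$ such that, with $\ee_\lambda=\exp(-\lambda^{-\kappa})$, the following hold with probability at least $1-C\ee_\lambda^\alpha$. For all $u,v$ on a $D$-geodesic with endpoints in $B(0,R)$,
\begin{equation}\label{additive}
\tD(u,v)\le(b+\lambda^\kappa)D(u,v)+\ee_\lambda^{\beta+1}.
\end{equation}
For all $u,v\in B(0,R)$ with $|u-v|\ge\ee_\lambda$,
\begin{equation}\label{mult}
\tD(u,v)\le(b+2\lambda^\kappa)D(u,v).
\end{equation}
The same holds with the two metrics exchanged and $\tilde b$ in place of $b$.
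\end{prop}

\begin{proof}
We may assume that $\lambda$ is small. Put $\Theta=32/\chi$ and
\[
m=\Bigl\lfloor\frac{\log(1/\lambda)}{16\log\Theta}\Bigr\rfloor,\qquad s_j=\exp(-\Theta^{m-j}\lambda^{-1/16}),\quad0\le j\le m.
\]
Let $V=B(0,(20s_m)^{-\theta})$. For each $s=s_j$ we require three things: Lemma~\ref{holder}(i) holds for $\tD$ at scale $20s$; the event $U(b)$ covers $B(0,s^{-\theta})$ in the window $[s^2,s]$; and $|h_r(z)|\le10\log(1/s)$ for all pairs of this window. We also require that the $D$-geodesics with endpoints in $B(0,R)$ stay in $V$. By Lemma~\ref{holder}, \eqref{var} and \eqref{cover}, all this holds with probability at least $1-Cs_m^\alpha$.

Since $\log(1/s_0)\le\lambda^{-1/8}$, the estimate \eqref{stable} gives $|\tilde w/w-1|\le\lambda^{1/4}$ for all these pairs. By \eqref{scale}, Lemma~\ref{chain} applies at each scale $s_j$, with $2\Lambda$ in place of $\Lambda$ and
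\[
b_0=b(1+\lambda^{1/4}),\qquad w_*=s_j^{14},\qquad\ee_*=(20s_j)^\chi.
\]
Its first assertion shows that $(B_0,s_0^{\chi/2})$ is admissible for a constant $B_0\ge b_0$. Note that $s_{j-1}^{\chi/2}=s_j^{16}$ and $Cs_j^2\le\lambda$. So the second assertion shows inductively that $(B_j,s_j^{\chi/2})$ is admissible, where
\[
B_j-b_0=(1-c)(B_{j-1}-b_0)+\lambda.
\]
Hence $B_m\le b_0+C(1-c)^m+\lambda/c\le b+\lambda^\kappa$ for a suitable $\kappa\in(0,1/16)$. As $s_m^{\chi/2}\le\ee_\lambda^{\beta+1}$, this proves \eqref{additive}. Lemma~\ref{holder}(ii) at scale $\ee_\lambda$ gives $D(u,v)\ge\ee_\lambda^\beta$ for $|u-v|\ge\ee_\lambda$, and \eqref{mult} follows.
\end{proof}

\subsection{The two constants nearly match}

\begin{prop}\label{product}
There is $C_*$ such that for all small $\delta$ the following holds. If $\gamma,\tilde\gamma\in J\cap[\delta,2)$ and $|\gamma-\tilde\gamma|\le\lambda\le\exp(-\delta^{-C_*})$, then $b\tilde b\le1+\delta$.
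\end{prop}

\begin{proof}
Suppose that $b\tilde b>1+\delta$. We will find $x<b$ with $\P(U(x))\ge p$, which is a contradiction. No constant below depends on $\delta$, $\lambda$ or the small parameter $t$. Put $q=1+8/\chi$.

\emph{Step 1: Windows.} Consider the windows
\[
W_j=[t^{(j+1)\nu},t^{j\nu}],\qquad\lceil c_0/\nu\rceil\le j\le\lceil M/\nu\rceil,
\]
and their pairs for the disc $B(0,4)$. We claim that $c_0\in(0,1/8)$, $M>1$ and $\nu\in(0,c_0/20)$ can be chosen so that, with probability at least $1-Ct^q$:
\begin{itemize}
\item[(a)] $w(z,r)>t$ for all pairs of the first window, and $w(z,r)\le t$ for all pairs of the last;
\item[(b)] $w(z',r')\ge t^{c_0/10}w(z,r)$ whenever $(z,r)$ and $(z',r')$ are pairs of $W_j$ and $W_{j+1}$ whose discs intersect;
\item[(c)] $|h_r(z)|\le C\log(1/t)$ for all pairs.
\end{itemize}
There are at most $Ct^{-2M-1}$ pairs in all, and we use \eqref{var} and union bounds. In the first window $t^{2c_0}\le r\le t^{c_0}$, and there are at most $Ct^{-1}$ pairs. If $c_0$ is small, they all satisfy $|h_r(z)|\le\frac12\log(1/t)$ with the required probability, and then $w>t$. In the last window $t^{M+1}\le r\le t^M$. Since $Q_1^2/2>2$, for large $M$ all its pairs satisfy $h_r(z)\le Q_1M\log(1/t)$ with the required probability, and then $w\le t^{M\chi_0}\le t$. These choices of $c_0$ and $M$ do not depend on $\nu$. In (b), the difference of the two circle averages has variance at most $3\nu\log(1/t)+3$. So, with the required probability, all these differences are at most $C'\sqrt\nu\log(1/t)$, where $C'$ depends only on $q$ and $M$. As $r'/r\ge t^{2\nu}$, (b) holds once $4\nu+C'\sqrt\nu\le c_0/10$. Finally, (c) is immediate.

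\emph{Step 2: Shortcuts.} The annular event $\Pi=\mathcal R(\Lambda)\setminus\widetilde U((1-\delta/4)\tilde b)$ has probability at least $(1-p)/2$, by the definition of $\tilde b$. On $\Pi$ there is a $\rho$-segment $\sigma$ of $\tD$ whose endpoints satisfy
\[
\len(\sigma;\tD)<\frac{D(u_1,u_2)}{(1-\delta/4)\tilde b}\le(1-\delta/2)\,bD(u_1,u_2).
\]
Let $\mathcal G$ be the event that $\mathcal R(\Lambda_2)$ holds and that, for some $r\in\mathcal S\cap[\rho_0,1/16]$, both $\Pi(2,r)$ and $|h_r(2)|\le\Lambda_2$ hold. This event is annular. By Lemma~\ref{annuli}, its probability is as close to $1$ as we like if $\rho_0$ is small and then $\Lambda_2$ is large, independently of $\delta$. By \eqref{cover} we can fix these constants so that, with probability at least $1-Ct^q$,
\begin{itemize}
\item[(d)] $\mathcal G$ covers $B(0,4)$ in every window $W_j$.
\end{itemize}
Let $C_1$ and $\mathcal F$ be given by Lemma~\ref{force}, applied with $\max(2\Lambda_2,\Lambda')$ in place of $\Lambda$ and with $\rho_1=\rho\rho_0$. Set $C_*=C_1+2$. From now on
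\begin{equation}\label{range}
\lambda^{\kappa/2}\le t\le\exp(-\delta^{-C_1-1}).
\end{equation}
On the event (c), \eqref{stable} gives $|\tilde w/w-1|\le\lambda^{1/4}$ for all pairs. Suppose that $\mathcal G(z,r)$ holds for one of them, and apply \eqref{scale} and \eqref{stable} at the two scales involved. We see that $(D,\tD)$ rescaled by $(z,r,w(z,r))$ satisfies hypotheses (a) and (b) of Lemma~\ref{force}.

\emph{Step 3: Each field has many modifications.} Fix $o_1,o_2\in\{1.9\le|x|\le3.1\}$ with $|o_1-o_2|\ge\rho/2$. For a field $g$ put
\[
\Delta(g)=(b+\lambda^\kappa)D_g(o_1,o_2)-\tD_g(o_1,o_2),\qquad F(t)=\P(\Delta(h)\le t).
\]
Let $I$ be the set of $i=(j,z,r,f)$ such that $(z,r)$ is a pair of $W_j$, the disc $\overline B(z,5r)$ misses the unit circle, and $f\in\mathcal F$. Then $|I|\le t^{-2M-2}$. Write $f_i=f((\cdot-z)/r)$ and $G=\delta^{C_1}t^{1+c_0/10}$. Let $\mathcal B_i$ be the set of fields $g$ such that $\Delta(g)\le C_2t$ and every $D_g$-geodesic from $o_1$ to $o_2$ has a segment in $B(z,5r)$ whose endpoints satisfy
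\[
bD_g(a_1,a_2)-\tD_g(a_1,a_2)\ge G.
\]
The constant $C_2>1$ is chosen in a moment.

Assume (a)--(d) and $\Delta(h)\le t$, and let $P$ be a $D$-geodesic from $o_1$ to $o_2$. Take a point $x$ of $P$ with $\rho/8\le|x-o_1|\le\rho/4$. In each window choose a pair with $x\in B(z,r)$ for which $\mathcal G(z,r)$ holds. By (a) and (b), the first of these pairs with $w\le t$ has
\[
t^{1+c_0/10}\le w(z,r)\le t.
\]
The disc $\overline B(z,5r)$ misses $o_1$, $o_2$ and the unit circle. Lemma~\ref{force} now provides $f\in\mathcal F$ such that $h+f_i$ has the required segments. Since $f_i\le0$, adding $f_i$ does not increase $D(o_1,o_2)$. It decreases $\tD(o_1,o_2)$ by at most the $\tD$-diameter of $\partial B(z,9r/2)$, which is at most $Ct$. So $h+f_i\in\mathcal B_i$ for a suitable constant $C_2$.

The discs obtained in this way have radius at most $t^{c_0}$ and cover a path of diameter at least $\rho/8$. There are therefore at least $ct^{-c_0}$ of them, and
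\begin{equation}\label{many}
ct^{-c_0}\bigl(F(t)-Ct^q\bigr)\le\sum_{i\in I}\P(h+f_i\in\mathcal B_i).
\end{equation}

\emph{Step 4: Each field arises from few modifications.} Assume \eqref{additive} with $R=4$, and fix a $D$-geodesic from $o_1$ to $o_2$. Suppose that $h\in\mathcal B_i$ for $n\ge1$ indices whose discs $\overline B(z,5r)$ are disjoint. Then the geodesic has $n$ disjoint segments as in the definition of $\mathcal B_i$. Applying \eqref{additive} to the pieces between them, we obtain
\[
C_2t\ge\Delta(h)\ge nG-(n+1)\ee_\lambda^{\beta+1}\ge nG/2,
\]
because $G\ge t^2$ and $\ee_\lambda\le\exp(-t^{-2})$. For given $j$ and $r$, the discs $\overline B(z,5r)$ split into at most $Ct^{-2\nu}$ classes of disjoint discs. So the number of $i$ with $h\in\mathcal B_i$ is at most
\[
Ct^{-2\nu}\log(1/t)\,|\mathcal F|\,t/G\le t^{-3\nu-c_0/10},
\]
by \eqref{range}. This number is zero unless $\Delta(h)\le C_2t$. Hence
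\begin{equation}\label{few}
\sum_{i\in I}\P(h\in\mathcal B_i)\le t^{-3\nu-c_0/10}F(C_2t)+C|I|\ee_\lambda^\alpha.
\end{equation}

\emph{Step 5: Conclusion.} The function $f_i$ vanishes on the unit circle, and $v_i=\frac1{2\pi}\int|\nabla f_i|^2\le\delta\log(1/t)$. By the Cameron--Martin theorem, the law of $h+f_i$ has a density with respect to the law of $h$. Under the law of $h+f_i$, the logarithm of this density is Gaussian with mean $v_i/2$ and variance $v_i$. Splitting according to whether the density exceeds $t^{-\nu}$, we get
\[
\P(h+f_i\in\mathcal B_i)\le t^{-\nu}\P(h\in\mathcal B_i)+t^{\nu^2/(8\delta)}.
\]
For small $\delta$ the last term is at most $t^q/|I|$. Combining this with \eqref{many} and \eqref{few}, and using $\nu<c_0/20$, gives
\[
F(t)\le t^{c_0/2}F(C_2t)+Ct^q.
\]
Take $t_0=\exp(-2\delta^{-C_1-1})$. For small $\delta$, the numbers $C_2^nt_0$ with $0\le n\le\lceil2q/c_0\rceil$ all satisfy \eqref{range}. Iterating the last inequality yields $F(t_0)\le Ct_0^q$.

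Apply this to all choices of $o_1,o_2$ in the grid $t_0^{2/\chi}\Z^2$ that are allowed in Step~3. There are at most $Ct_0^{-8/\chi}$ of them. So with probability at least $(1+p)/2-Ct_0\ge p$, the event $\mathcal R(\Lambda)$ holds and $\Delta(h)>t_0$ for every choice. On this event let $u,v$ be the endpoints of a $\rho$-segment of $D$. By (R1), moving $u$ and $v$ to the nearest grid points changes both distances by at most $Ct_0^2$. Since $D(u,v)\le\Lambda$ and $\lambda^\kappa\le t_0^2$,
\[
\tD(u,v)\le(b+\lambda^\kappa)D(u,v)-t_0/2\le\Bigl(b-\frac{t_0}{4\Lambda}\Bigr)D(u,v).
\]
Thus $\P(U(b-t_0/(4\Lambda)))\ge p$, contradicting the definition of $b$.
\end{proof}

We can now state the estimate that is used at the corners of the boxes. Put $\delta_\lambda=(\log(1/\lambda))^{-1/C_*}$.

\begin{cor}\label{corner}
If $\gamma,\tilde\gamma\in J\cap[\delta_\lambda,2)$ and $|\gamma-\tilde\gamma|\le\lambda<1$, then with probability at least $1-C\ee_\lambda^\alpha$,
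\[
\Bigl|\log\frac{\tD(u,v)}{D(u,v)}\Bigr|\le3\delta_\lambda\quad\text{for all }u,v\in B(0,R)\text{ with }|u-v|\ge\ee_\lambda.
\]
\end{cor}

\begin{proof}
We may assume that $\lambda$ is small. Suppose that $B=b+\lambda^\kappa<1$. For $x,\ee\ge0$,
\[
\varphi(Bx+\ee)\le\varphi(x)-(1-B)\frac{x}{(1+x)^2}+\ee.
\]
Take $x=D(0,1)$, and use \eqref{additive} and the normalization \eqref{norm} of both metrics. By Theorem~\ref{law}, $\E[x/(1+x)^2]\ge c$, so $1-B\le C\ee_\lambda^\alpha$. In all cases, then, $b\ge1-C\lambda^\kappa$, and likewise for $\tilde b$. Proposition~\ref{product} now gives $b,\tilde b\le1+2\delta_\lambda$, and \eqref{mult} finishes the proof.
\end{proof}

\section{Regularity in $\gamma$ and Proof of Theorem~\ref{main}}\label{s-proof}

Here is the precise form of Theorem~\ref{main}.

\begin{thm}\label{precise}
There is a family $(\bD^\gamma)_{\gamma\in[0,2)}$, measurable with respect to $h$, such that $\bD^\gamma=D_h^\gamma$ almost surely for each fixed $\gamma$, and such that the following hold on a single event of probability one.
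\begin{itemize}
\item[(i)] Every $\bD^\gamma$ is a complete geodesic metric on $\C$ that induces the Euclidean topology.
\item[(ii)] The map $\gamma\mapsto\bD^\gamma$ is continuous on $[0,2)$ for the local uniform topology on $\C\times\C$.
\end{itemize}
\end{thm}

By (ii), any two such families almost surely agree for all $\gamma$.

\begin{proof}
It suffices to work with one interval $J$ and one radius $R$ at a time, since the definition of $\bD^\gamma$ below depends on neither. We drop $h$ from the notation. Let
\[
\lambda_n=2^{-2^n},\qquad\Gamma_n=J\cap\lambda_n\Z,\qquad\ee_n=\ee_{\lambda_n},\qquad\delta_n=\delta_{\lambda_n}=C2^{-n/C_*}.
\]
The grids $\Gamma_n$ are nested. Let $[\gamma]_n$ be the largest point of $\Gamma_n$ not exceeding $\gamma$.

\emph{The corners.} We have $\sum_n\lambda_n^{-4}\ee_{n-1}^\alpha<\infty$. By the Borel--Cantelli lemma, almost surely the following hold for all large $n$. First, the conclusion of Corollary~\ref{corner} with $\lambda=\lambda_n$ holds for all $\gamma,\tilde\gamma\in\Gamma_{n+1}\cap[\delta_n,2)$ with $|\gamma-\tilde\gamma|\le\lambda_n$. Second, Lemma~\ref{holder}(i) and (ii) hold at scale $\ee_{n-1}$ for all $\gamma\in\Gamma_n$.

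Since $\sum_n\delta_n<\infty$, the limit
\[
\bD^\gamma(u,v)=\lim_{n\to\infty}D^{[\gamma]_n}(u,v)
\]
exists for all $\gamma\in J$ and $u,v\in B(0,R)$. Summing along the column of boxes below $\gamma$ gives, for large $n$,
\begin{equation}\label{column}
\Bigl|\log\frac{\bD^\gamma(u,v)}{D^{[\gamma]_n}(u,v)}\Bigr|\le C\delta_n\quad\text{if }\gamma\ge2\delta_n\text{ and }|u-v|\ge\ee_n.
\end{equation}
In particular $\bD^\gamma$ is positive off the diagonal. It inherits symmetry and the triangle inequality.

\emph{Continuity away from $0$.} Fix $\gamma_0>0$ and let $\gamma,\gamma'\in[\gamma_0,\gamma_*]$. If $n$ is large and $\ee_n\le|u-v|<\ee_{n-1}$, then \eqref{column} and Lemma~\ref{holder} give
\begin{equation}\label{bih}
\tfrac12|u-v|^\beta\le\bD^\gamma(u,v)\le2|u-v|^\chi.
\end{equation}
So \eqref{bih} holds for all sufficiently close $u,v\in B(0,R)$, uniformly in $\gamma$. In particular the functions $\bD^\gamma$ are continuous and uniformly bounded on $B(0,R)^2$. If $|\gamma-\gamma'|\le\lambda_n$, then $|[\gamma]_n-[\gamma']_n|\le\lambda_n$. Hence, for large $n$,
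\begin{equation}\label{ratio}
\Bigl|\log\frac{\bD^\gamma(u,v)}{\bD^{\gamma'}(u,v)}\Bigr|\le C\delta_n\quad\text{if }|u-v|\ge\ee_n.
\end{equation}
If $|u-v|<\ee_n$, both distances are at most $2\ee_n^\chi$. This proves continuity on $[\gamma_0,\gamma_*]$. For fixed $\gamma>0$, Corollary~\ref{corner} shows that $D^{[\gamma]_n}(u,v)\to D^\gamma(u,v)$ in probability. So $\bD^\gamma=D^\gamma$ almost surely.

\emph{Continuity at $0$.} Here Proposition~\ref{product} is not available, but we only have to cross two more levels of boxes, and for that no rate is needed. By Theorem~\ref{law}, $D^\gamma$ tends in probability to the Euclidean metric as $\gamma\to0$. From the definitions of $b$ and $\tilde b$, there are therefore numbers $\omega_n\to0$ such that $b,\tilde b\le1+\omega_n$ whenever $\gamma,\tilde\gamma\le2\delta_{n-1}$.

Let $\mu_n=2^{-2n/\kappa}$. Apply \eqref{mult}, in both directions, to two collections of pairs of parameters in $[0,2\delta_{n-1}]$.
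\begin{itemize}
\item Compare each point of $\Gamma_n$ with the largest point of $\mu_n\Z$ not exceeding it, using $\lambda=\mu_n$. The total failure probability is at most $C2^{2^n}\exp(-\alpha4^n)$.
\item Compare each point of $\mu_n\Z$ with $0$, using $\lambda=2\delta_{n-1}$. The total failure probability is at most $C\mu_n^{-1}\exp(-c2^{n\kappa/C_*})$.
\end{itemize}
Both bounds are summable. Together with \eqref{column}, this shows that almost surely there are $\ee_n'\to0$ such that $\bD^\gamma(u,v)/|u-v|\to1$ as $n\to\infty$, uniformly over $\gamma\in[2\delta_n,2\delta_{n-1}]$ and $u,v\in B(0,R)$ with $|u-v|\ge\ee_n'$. For closer pairs, the triangle inequality through a third point gives $\bD^\gamma(u,v)\le C\ee_n'$. This completes the proof of (ii).

\emph{Geodesics.} By (ii) and compactness,
\[
Y=\inf_{\gamma\in J}\bD^\gamma(\partial B(0,1),\partial B(0,2))>0.
\]
Let $Y_j$ be the same quantity for the field $h^{0,2^j}$. It has the law of $Y$, so almost surely $Y_j\ge1/j$ infinitely often. Almost surely $h_{2^j}(0)\ge-\log2^j$ for all large $j$. For rational $\gamma$, \eqref{scale}, \eqref{gap} and the length property then give
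\[
\bD^\gamma(x,y)\ge2^{j\chi_0}Y_j\quad\text{if }|x|\le2^j\text{ and }|y|\ge2^{j+1}.
\]
By continuity this holds for all $\gamma\in J$. Hence $\bD^\gamma$-bounded sets are bounded in $\C$, uniformly in $\gamma$. With \eqref{bih}, it follows that $\bD^\gamma$ is complete and induces the Euclidean topology.

Finally, given $u,v$ and $\gamma$, take rational $\gamma_k\to\gamma$ and midpoints of $u,v$ for $\bD^{\gamma_k}$. These midpoints stay bounded, and any limit point is a midpoint for $\bD^\gamma$. A complete metric with midpoints is geodesic.
\end{proof}

\subsection{Quantitative Estimates}
The proof gives a modulus of continuity on compact subintervals of $(0,2)$.

\begin{thm}\label{quant}
Let $0<\gamma_0<\gamma_*<2$. There are deterministic exponents $c,\chi>0$, depending only on $\gamma_*$, with the following property. Almost surely, for every $R$ there is a random $C<\infty$ such that for all $u,v\in B(0,R)$ and all $\gamma,\gamma'\in[\gamma_0,\gamma_*]$ with $0<|\gamma-\gamma'|\le1/2$,
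\[
|\bD^\gamma(u,v)-\bD^{\gamma'}(u,v)|\le C\Bigl(\log\frac1{|\gamma-\gamma'|}\Bigr)^{-c}
\]
and
\[
C^{-1}|u-v|^{10}\le\bD^\gamma(u,v)\le C|u-v|^\chi.
\]
\end{thm}

\begin{proof}
If $\lambda_{n+1}<|\gamma-\gamma'|\le\lambda_n$, then $\delta_n$ is comparable to $(\log(1/|\gamma-\gamma'|))^{-1/C_*}$. So for large $n$ the first bound follows from \eqref{ratio} and \eqref{bih}, with $c=1/C_*$. For close pairs $u,v$ the second bound is \eqref{bih}. The remaining cases follow from continuity and compactness.
\end{proof}

Geodesics are therefore stable, even when the parameters are chosen after looking at the field.

\begin{cor}
Almost surely the following holds. Let $\gamma_k\to\gamma$ in $(0,2)$, and let $P_k:[0,1]\to\C$ be constant-speed $\bD^{\gamma_k}$-geodesics with bounded endpoints. Then a subsequence of $(P_k)$ converges uniformly to a $\bD^\gamma$-geodesic.
\end{cor}

\begin{proof}
The paths stay in a bounded set, by the last part of the proof of Theorem~\ref{precise}. They are equicontinuous by Theorem~\ref{quant}. The identity $\bD^{\gamma_k}(P_k(s),P_k(t))=|s-t|\,\bD^{\gamma_k}(P_k(0),P_k(1))$ passes to any uniform limit.
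\end{proof}

\end{document}
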